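# A Short Proof for Fully Dynamic Four-Vertex Subgraph Counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanauer, Henzinger, and Hua showed that the number of length-3 paths in a dynamic graph with $m$ edges can be maintained in amortized $O(m^{1/2})$ update time, and the number of paws, 4-cycles, or diamonds in amortized $O(m^{2/3})$ update time. We give a short, self-contained proof of their theorem, including its bounds on edge queries and space. All four patterns reduce to one quantity, the number of edges between two common neighborhoods. One query procedure with two cases evaluates this quantity, and one update procedure maintains all the tables it reads.

## 1 Introduction

The frequencies of small subgraphs are basic statistics of social and biological networks. As these networks change over time, one would like to keep the frequencies current without recounting. For a fixed pattern $\mathcal P$, the task is to support the following operations on a graph $G$:

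- Insert$(u,v)$ and Delete$(u,v)$ add and remove the edge $uv$.
- Query$()$ reports the number of copies of $\mathcal P$ in $G$, induced or not.
- Query$(u,v)$, an *edge query*, reports how many of these copies use the edge $uv$.

Among the connected patterns on four vertices, claws can be counted from the degrees alone, and 4-cliques by scanning all edges at each update. The other four are the length-3 path, the paw, the 4-cycle, and the diamond. Eppstein et al. [5] maintain their counts in amortized time $O(h^2)$, where $h=O(\sqrt m)$ is the $h$-index of $G$, and in time $O(h)$ for the path. The main theorem of Hanauer, Henzinger, and Hua [8, Theorem 5] gives update times that are sublinear in $m$ for all four.

**Upper bounds.** We reprove this theorem in full; see Table 1. As a side effect, the proof uses somewhat less space for three of the patterns. The conditional lower bounds of [8] are separate results and are not treated here.

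*Table 1. The time bound, which is the same here and in [8], holds for updates (amortized) and for edge queries (worst-case). The total count is available in constant time.*

| Pattern | Time | Space in [8] | Space here |
|---|---|---|---|
| length-3 path | $O(m^{1/2})$ | $O(\min(n^2,m^{3/2}))$ | $O(m)$ |
| paw, 4-cycle | $O(m^{2/3})$ | $O(n^2)$ | $O(\min(n^2,m^{4/3}))$ |
| diamond | $O(m^{2/3})$ | $O(\min(nm,m^{5/3}))$ | $O(\min(nm,m^{5/3}))$ |

**Technical contribution.** The proof in [8] splits the vertices into those of high and low degree and keeps eight auxiliary counts. Each count has its own rules for edge updates and for vertices that change sides. Each pattern then has its own query algorithm, with cases for the position of the edge and the degree classes of the vertices. We keep the partition and remove nearly all of this case analysis.

1. *One query procedure.* We express the number of copies through $uv$ by the numbers $e(X,Y)$ of edges between the common neighborhoods of sets $X,Y\subseteq\{u,v\}$. All corrections for coinciding vertices are made at this point, independently of the partition. As the pattern is not a clique, $Y$ never needs more than one element. It then only matters whether $X\cup Y$ contains a low vertex, and each of the two cases is a single formula.
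2. *One update procedure.* Every object we count that contains a given edge can be found by adding to that edge one high vertex, or at most two neighbors of low vertices. This observation replaces the eight maintenance lemmas.
3. *A one-way partition.* Between rebuilds, vertices move only from low to high, and only while they are isolated. We therefore need neither table rules for such moves nor a rebalancing theorem.

The ingredients come from earlier work. Up to small changes, the entries of our tables `low` and `edge` are among the counts of [5, 8]. Our table `all` is the sum of the counts `uLv` and `uHv` of [8], and `uHv` is that paper's key addition to [5]. Indexing counts by high vertices and moving a vertex by replaying its edges both go back to [5]; see also [7]. What we contribute is the common formulation of the four problems and the uniform proof it allows.

Section 2 fixes notation and reviews related work. Section 3 contains the entire proof, which relies on no cited result.

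## 2 Preliminaries

### Basic Definitions

Let $G=(V,E)$ be a simple undirected graph with $n$ vertices and currently $m$ edges. In estimates, $m$ stands for $\max(m,1)$. A *paw* is a triangle with a pendant edge, its *arm*. A *diamond* is a 4-cycle with one *chord*. We write $\mathbf c(G,\mathcal P)$ for the number of subgraphs of $G$ isomorphic to $\mathcal P$, and $\mathbf c(G,\mathcal P,uv)$ for the number of those that contain the edge $uv$.

For $S\subseteq V$, let $N(S)$ be the set of vertices adjacent to *all* vertices of $S$, so that $N(\emptyset)=V$. Let $d(S)=|N(S)|$. We abbreviate $\{u\}$ to $u$ and $\{u,v\}$ to $uv$; in particular, $d(u)$ is the degree of $u$. For $X,Y\subseteq V$, define
$$e(X,Y)=\bigl|\{(x,y): x\in N(X),\ y\in N(Y),\ xy\in E\}\bigr|.$$
Directly from the definition,
$$e(Y,X)=e(X,Y)=\sum_{x\in N(X)} d(Y\cup\{x\}).\tag{1}$$

We use the model of [8]. The graph starts empty, and any initial graph is loaded by inserting its edges. Dictionaries take linear space, constant time per lookup, and amortized constant time per change. Thus $G$ can be stored in $O(m)$ space with constant-time access to degrees and adjacencies, and $N(v)$ can be scanned in time $O(d(v))$. Apart from the implementation of the dictionaries, the algorithm is deterministic. Using balanced search trees instead would cost a logarithmic factor in time.

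### Further Related Work

**Static algorithms.** Treating high and low degrees separately is a classical way to count small subgraphs [2, 10]. It is also standard to count homomorphisms first and then correct for the non-injective ones (see [4]), as we do in Lemma 5.

**Dynamic algorithms.** Triangles can be counted with amortized update time $O(h)$ [6] or $O(\sqrt m)$ [9]. Assadi and Shah [3] use fast matrix multiplication to count 4-cycles with worst-case update time $O(m^{2/3-\varepsilon})$ for a small $\varepsilon>0$. Abo Khamis et al. [1] recover the update times of Table 1 within a general framework for join queries, which chooses a tree of views for each assignment of degree classes. For the 4-cycle, it uses six trees to cover sixteen assignments. Hanauer et al. [7] implement and optimize the algorithms of [5, 8], retaining their overall design, and correct a subcase of the path query in [8].

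## 3 One Counting Algorithm for Subgraphs on Four Vertices

**Theorem 1.** *Let $G$ be a dynamic graph. We can maintain $\mathbf c(G,\mathcal P)$ in amortized time $O(\tau)$ per update, and compute $\mathbf c(G,\mathcal P,uv)$ for any given edge $uv\in E$ in worst-case time $O(\tau)$, with*

1. *$\tau=m^{1/2}$ and $O(m)$ space if $\mathcal P$ is the length-3 path,*
2. *$\tau=m^{2/3}$ and $O(\min(n^2,m^{4/3}))$ space if $\mathcal P$ is the paw or the 4-cycle,*
3. *$\tau=m^{2/3}$ and $O(\min(nm,m^{5/3}))$ space if $\mathcal P$ is the diamond.*

Let $r=1,2,3$ in the first, second, and third part, respectively, and let $k=\min(r,2)$. Call a pair $(X,Y)$ of vertex sets *admissible* if
$$X\neq\emptyset,\qquad |Y|\le 1,\qquad |X\cup Y|\le 2,\qquad |X|+|Y|\le r.$$
Our goal is to compute $e(X,Y)$ for admissible pairs. The data structure depends on $\mathcal P$ only through $r$.

We divide the updates into *phases*. A phase has the parameter $M=\max(m,1)$, taken at its start, and lasts for $\lceil M/2\rceil$ updates. Hence $M/3\le m\le 2M$ throughout the phase. Let $\theta=\lceil M^{1/(k+1)}\rceil$, so that $\theta^k=\Theta(\tau)$. We partition $V$ into a set $\mathcal H$ of *high* vertices and a set $\mathcal L$ of *low* vertices such that
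$$d(v)\le\theta\ \text{ for all }v\in\mathcal L,\qquad |\mathcal H|\le 4\theta^k.\tag{2}$$
Only $\mathcal H$ is stored explicitly.

### Data Structure

We store the nonzero entries of three tables, whose keys consist of high vertices only.

- For $S\subseteq\mathcal H$ with $|S|=2$, let $\mathtt{all}[S]=d(S)$.
- For $S\subseteq\mathcal H$ with $1\le|S|\le r$, let $\mathtt{low}[S]=|N(S)\cap\mathcal L|$.
- For admissible $(X,Y)$ with $X\cup Y\subseteq\mathcal H$, let $\mathtt{edge}[X,Y]$ be the number of pairs $(x,y)$ counted by $e(X,Y)$ in which $x$ is low and, if $Y\ne\emptyset$, also $y$ is low.

We call the vertices $x$ or pairs $(x,y)$ that an entry counts its *witnesses*. The *support* of a witness is the graph formed by the edges it requires. For `all` and `low`, these are the edges from $x$ to $S$. For `edge`, they are $xy$ and the edges from $x$ to $X$ and from $y$ to $Y$. Every support has at most $k+2\le 4$ vertices, and these include the vertices of the key.

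### Maintaining the Data Structure

**Lemma 2.** *Fix a partition that satisfies (2) when the edge $pq$ is present. The tables can be adjusted to the insertion or deletion of $pq$ in time $O(\theta^k)$.*

*Proof.* The operation creates or destroys exactly the witnesses whose support contains $pq$. We look for them in the graph with $pq$ present. Given a set $Z$ of at most four vertices, we can find in constant time, by trying all possibilities, every entry and witness whose support contains $pq$ and has vertex set exactly $Z$. It therefore suffices to list, in time $O(\theta^k)$, a family of such sets that includes the vertex set of every support containing $pq$. We discard repeated sets, and add or subtract one for each witness found.

For `all`, a support is a path of length two with high ends. Its vertex set is thus $\{p,q,z\}$ for some $z\in\mathcal H$, and there are at most $4\theta^k$ such sets.

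For `low` and `edge`, a support has a *core* of low vertices that meets all its edges, namely the vertex $x$ or the two adjacent vertices $x,y$. In particular, $p$ or $q$ is in the core. From it we reach the other core vertex, if there is one, and from the core we reach all remaining vertices. The vertex set therefore arises from $\{p,q\}$ in at most $k$ steps, each adding a neighbor of a low vertex already in the set. A step has at most $3\theta$ choices, so we can list all outcomes in time $O(\theta^k)$. ∎

**Lemma 3.** *A partition satisfying (2) and its tables can be maintained in amortized time $O(\theta^k)$ per update.*

*Proof.* At the start of a phase, we discard the tables, set $\mathcal H=\emptyset$, and insert the current edges one by one into an empty graph. After each insertion, whether one of these or an actual update, we *promote* in turn each low endpoint $v$ whose degree has reached $\theta$: we delete the edges at $v$, move $v$ to $\mathcal H$, and reinsert them. All edge operations use Lemma 2. The move itself changes no entry, because an isolated vertex lies in no support. No vertex returns to $\mathcal L$ during the phase.

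By construction, low degrees never exceed $\theta$. Not counting reinsertions, a phase has at most $M+\lceil M/2\rceil\le2M$ insertions, and each promoted vertex is an endpoint of at least $\theta$ of them. Hence $|\mathcal H|\le 4M/\theta\le4\theta^k$, which proves (2).

The promotions take $2\theta|\mathcal H|\le 8M$ edge operations in total. A phase, complete or not, thus costs $O(M\theta^k)$ time, including the eventual removal of its tables. We charge this to the preceding phase, which had parameter $\Theta(M)$ and consisted of $\Theta(M)$ updates. The first phase costs $O(1)$. ∎

### Non-Induced Subgraph Counts

**Lemma 4.** *Given the tables, we can compute $d(S)$ for $1\le|S|\le2$ in worst-case time $O(\theta)$, and $e(X,Y)$ for admissible $(X,Y)$ in worst-case time $O(\theta^k)$.*

*Proof.* If $S$ is a single vertex or a pair of high vertices, then $d(S)$ is a degree or an entry of `all` and takes constant time. Otherwise, we scan the neighbors of a low vertex of $S$. For $e(X,Y)$, there are two cases.

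*Case 1: $X\cup Y$ contains a low vertex.* We may assume that $X$ does. Indeed, otherwise $Y$ is a single vertex outside $X$, so $|X|=1$ and we can exchange $X$ and $Y$. Scanning the neighbors of this low vertex yields the at most $\theta$ terms of the sum in (1). If $Y=\emptyset$, each term takes constant time. If $Y\neq\emptyset$, then $k=2$ and each term takes time $O(\theta)$.

*Case 2: $X\cup Y\subseteq\mathcal H$.* We have
$$e(X,Y)=\mathtt{edge}[X,Y]+\sum_{x\in\mathcal H\cap N(X)}d(Y\cup\{x\})+\sum_{y\in\mathcal H\cap N(Y)}\mathtt{low}[X\cup\{y\}],$$
where the last sum is omitted if $Y=\emptyset$. The first sum counts the pairs $(x,y)$ with $x$ high. The last sum, if present, counts those with $x$ low and $y$ high, and $\mathtt{edge}[X,Y]$ counts the rest.

Each term takes constant time: $Y\cup\{x\}$ consists of one or two high vertices, and if $Y\ne\emptyset$, then $X\cup\{y\}$ consists of at most $|X|+|Y|\le r$ high vertices. One pass over $\mathcal H$ therefore suffices. ∎

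**Lemma 5.** *Let $uv\in E$, $t=d(uv)$, and $s=d(u)+d(v)$. Then*
$$
\begin{aligned}
\mathbf c(G,\text{path},uv)&=e(u,\emptyset)+e(v,\emptyset)+(d(u)-1)(d(v)-1)-2(s-1)-3t,\\
\mathbf c(G,\text{paw},uv)&=\tfrac12e(u,u)+\tfrac12e(v,v)+e(uv,\emptyset)+t(s-8),\\
\mathbf c(G,\text{4-cycle},uv)&=e(u,v)-(s-1),\\
\mathbf c(G,\text{diamond},uv)&=e(uv,u)+e(uv,v)+\tbinom t2-2t.
\end{aligned}
$$

*Proof.* *Path.* There are $(d(u)-1)(d(v)-1)-t$ paths with middle edge $uv$. The paths $v,u,x,y$ correspond to the pairs counted by $e(u,\emptyset)$, except for the $d(v)$ pairs with $x=v$, the $d(u)-1$ further pairs with $y=u$, and the $t$ pairs with $y=v$. This leaves $e(u,\emptyset)-(s-1)-t$. The paths $u,v,x,y$ are symmetric.

*Paw.* There are $\frac12e(u,u)-t$ triangles that contain $u$ but not $v$, and symmetrically for $v$. Together they give the paws with arm $uv$. Each triangle $uvx$ extends to $(d(u)-2)+(d(v)-2)+(d(x)-2)$ paws. Summing over $x\in N(uv)$ gives $t(s-6)+e(uv,\emptyset)$.

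*4-cycle.* The cycles $u,x,y,v$ correspond to the pairs counted by $e(u,v)$, except for the $d(v)$ pairs with $x=v$ and the $d(u)-1$ further pairs with $y=u$.

*Diamond.* There are $\binom t2$ diamonds with chord $uv$. In any other diamond containing $uv$, exactly one of $u,v$ is on the chord. If it is $u$, the diamond is given by the other end $x\in N(uv)$ of the chord and a fourth vertex $y\in N(ux)\setminus\{v\}$. There are $e(uv,u)-t$ such pairs, and the case of $v$ is symmetric. ∎

*Proof of Theorem 1.* We maintain the tables by Lemma 3. Every pair $(X,Y)$ in the formula for $\mathcal P$ in Lemma 5 is admissible for the corresponding $r$. By Lemma 4, we obtain $\mathbf c(G,\mathcal P,uv)$ in worst-case time $O(\theta^k)=O(\tau)$. To maintain $\mathbf c(G,\mathcal P)$, we add this number to a counter after an update inserts $uv$, and subtract it before an update deletes $uv$. Rebuilds and promotions do not touch the counter.

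The graph and the temporary lists take $O(m)$ space. There are $O(|\mathcal H|^2)$ keys with at most two vertices, where $|\mathcal H|\le\min(n,4\theta^k)$. This gives $O(m)$ entries for $r=1$ and $O(\min(n^2,m^{4/3}))$ entries for $r=2$. For $r=3$, we have $|\mathcal H|^2=O(\min(nm,m^{4/3}))$, and the only further keys are the triples in `low`. A triple with a nonzero entry lies in the neighborhood of a low vertex, so the number of these is at most
$$\sum_{x\in\mathcal L}d(x)^3\le\min(n\theta^3,\,2m\theta^2)=O(\min(nm,m^{5/3})).\qquad∎$$

## 4 Conclusion

The bounds for length-3 paths, paws, 4-cycles, and diamonds all follow from one data structure for $e(X,Y)$, and they differ only through the bound $r$ on $|X|+|Y|$. The proof also shows where the 4-clique falls outside the method. It would require $e(uv,uv)$, and hence the table `all` for triples of high vertices, in which one update can change $\Theta(|\mathcal H|^2)$ entries.

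Only the diamond needs a table indexed by triples. It would be interesting to know whether an equally short argument counts diamonds in $O(n^2)$ space with the same update time.
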